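\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\av}[1]{\left\langle #1\right\rangle_{\!n}}
\newcommand{\TeV}{\,\mathrm{TeV}}

\title{Optimal unitarity limits on $HH$ production\\ from VBF mediated channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the strongest limit that partial-wave unitarity of the vector boson
fusion (VBF) amplitudes $f_1f_2\to f_3f_4HH$ places on the four-derivative $VVHH$
couplings $\delta$ and $\eta$ of HEFT and SMEFT. The existing analysis projects
these amplitudes on a few polynomials and finds a growth like $s\ln s$. We sum
instead over all final states of given angular momentum, with both vector bosons
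off shell, and obtain the high-energy result in closed form. It grows like
$s^{3/2}/m_W$, which no finite set of polynomials can reproduce. For $ud$
scattering the asymptotic limit is
$[(\delta+\eta/3)^2+\eta^2/180]^{1/2}\le0.24\,(10\TeV/\sqrt s)^3$,
and no other partial wave or basis improves it. Explicit inequalities control the
result at finite energy. They also show that the published partial waves are too
large, by a factor that we identify as $8\pi$. Relative to the corrected values,
the new limit on $\delta$ is stronger by a factor 3.9 at 10~TeV and 15 at 50~TeV,
and the gain increases without bound. Rescattering of the outgoing Higgs pair
imposes a much tighter condition for any virtuality of the vector bosons, so
clipping in the total invariant mass cannot replace clipping in $m_{HH}$.
\end{abstract}

\section{Introduction}

Higgs pair production by vector boson fusion (VBF), $f_1f_2\to f_3f_4H_5H_6$,
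gives direct access to the interaction of two electroweak bosons with two Higgs
bosons. In both the Higgs Effective Field Theory (HEFT) and the Standard Model
Effective Field Theory (SMEFT), four-derivative operators modify this $VVHH$
vertex through two coefficients, $\delta$ and $\eta$. The resulting amplitudes
grow with energy. Any collider analysis therefore needs to know in which part of
the (energy, coefficient) plane they are compatible with unitarity.

The oldest limits come from on-shell $VV\to HH$ and $VV\to VV$ scattering
\cite{Delgado,Almeida,Domenech}, and have lately been extended to C- or P-odd
quartic couplings \cite{CPodd}. Limits from processes with two incoming fermions
are more recent. \'Eboli and Gonzalez-Garcia \cite{EGG} treated three-boson
production. Dobado, Domenech, Herrero and Morales \cite{DDHM} treated the VBF
process itself, which is the closest work to ours. They projected the amplitude
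numerically on seven polynomials with $J=0$ (and on smaller or similar sets with
$J=1,2$), required each projection to be less than one, and fitted the largest to
the form $s(k_1\ln\sqrt s/m_V+k_2)$. They also proposed to clip collider
predictions in the total invariant mass rather than in $m_{HH}$.

With more than two final particles there are infinitely many partial waves for
each $J$, and unitarity bounds the sum of their squares. This is well known
\cite{MNW,DicusHe,Kilian}; see in particular Eq.~(2.13) of Ref.~\cite{DLX}. For a
contact amplitude the sum is finite and is computed with the polynomial bases of
Refs.~\cite{BLP,DLX}, which have also been applied to the dimension-six SMEFT
\cite{BPS}. The VBF amplitude contains two propagators and has components along
polynomials of arbitrarily high degree. To our knowledge its complete sum has not
been evaluated.

The aim of this work is to evaluate it. The sum grows like $s^{3/2}$, while any
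fixed set of polynomials gives at most $s\ln^2s$. We compute the coefficient
exactly for arbitrary $(\delta,\eta)$, show that the resulting limit is optimal,
and bound the corrections at finite energy. In the SMEFT the same formula also
improves the limits of Ref.~\cite{EGG} on all three four-derivative operators.

Two points should be kept in mind when comparing numbers. First, the partial
waves printed in Ref.~\cite{DDHM} exceed an upper bound that follows from the
definitions of that paper. Our limits are stronger than the correctly normalized
ones, but below about 100~TeV they are weaker than the printed $ud$ limits.
Second, at equal energy the on-shell $2\to2$ limits remain stronger than any
limit from the $2\to4$ amplitudes alone. We explain why they apply to the VBF
process even though its vector bosons are off shell.

Section~\ref{sec:frame} fixes the notation. The complete partial waves are
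computed in Section~\ref{sec:pw}. Section~\ref{sec:limits} gives the constraints
and compares them with earlier ones. Rescattering and clipping are the subject of
Section~\ref{sec:coll}, and Section~\ref{sec:concl} concludes. The integrals and
the finite-energy estimates are in the appendices.

\section{Theoretical Framework}
\label{sec:frame}

We adopt the conventions of Ref.~\cite{DDHM}. The HEFT operators are
\begin{equation}
\mathcal L_4\supset\frac{\eta}{v^2}\,\partial^\mu H\partial^\nu H\,
\mathrm{Tr}[(D_\mu U)^\dagger D_\nu U]
+\frac{\delta}{v^2}\,\partial^\mu H\partial_\mu H\,
\mathrm{Tr}[(D^\nu U)^\dagger D_\nu U].
\end{equation}
The SMEFT operators, with coefficients $f_{S,i}/\Lambda^4$, are
\begin{equation}
\mathcal O_{S,0}=X_{\mu\nu}X^{\mu\nu},\qquad
\mathcal O_{S,1}=(X^\mu{}_\mu)^2,\qquad
\mathcal O_{S,2}=X_{\mu\nu}X^{\nu\mu},
\end{equation}
where $X_{\mu\nu}=(D_\mu\Phi)^\dagger D_\nu\Phi$. In terms of
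$\hat f_i=v^4f_{S,i}/4\Lambda^4$ the matching is $\delta=\hat f_1$ and
$\eta=\hat f_0+\hat f_2$ \cite{Domenech}.

The anomalous part of one VBF diagram, with $p_{1,2}$ incoming, is
\begin{equation}
\cM=-\frac{G}{v^2}\,
\frac{J_1^\mu J_2^\nu\left[4\delta\,g_{\mu\nu}\,p_5\!\cdot\!p_6
+2\eta\,(p_{5\mu}p_{6\nu}+p_{6\mu}p_{5\nu})\right]}
{(t_{13}-m_V^2)(t_{24}-m_V^2)} .
\label{amp}
\end{equation}
Here $J_1$ and $J_2$ are the chiral currents of the lines $1\to3$ and $2\to4$,
for instance $J_1^\mu=[3|\gamma^\mu|1\rangle$. For $WW$ fusion $G=\cC_W=g^4/4$.
For $ZZ$ fusion $G=\cC_Zg_1g_2$, with $\cC_Z=g^4/2c_W^4$ and $g_i=T_3-Qs_W^2$.

As in Ref.~\cite{DDHM}, we work at tree level, keep only the anomalous amplitude,
neglect external masses and quark mixing, and retain $m_V$ in the propagators.
For $ud$ scattering the VBF diagrams are then the only ones. For $e^-e^+$ there
are also annihilation diagrams, which we omit. They are not enhanced when
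$s_{34}$ is a finite fraction of $s$, which is where our leading term originates,
so they could only strengthen the asymptotic limits.

All numbers below are obtained by inserting $v=246$~GeV, $m_W=80.4$~GeV,
$m_Z=91.2$~GeV, $g=2m_W/v$ and $c_W=m_W/m_Z$ in closed formulas. This gives
$\cC_W=0.04564$ and $\cC_Z=0.15112$. We abbreviate
\begin{equation}
s=s_{12},\qquad \mu=\frac{m_W^2}{s},\qquad L=\ln\Big(2+\frac1\mu\Big),\qquad
\kappa=\frac{s}{32\sqrt2\,\pi^3v^2}.
\end{equation}

\section{Complete partial waves for $f_1f_2\to f_3f_4H_5H_6$}
\label{sec:pw}

\subsection{The unitarity condition}

In the centre-of-mass frame let $\hat n$ be the direction of $p_1$, and let
$\av{\cdots}$ denote the average over $\hat n$ at fixed final momenta. An initial
state of angular momentum $(J,M)$ is a superposition of plane waves with weight
$D^{J*}_{M\lambda}(\hat n)$, where $\lambda=\lambda_1-\lambda_2$ \cite{JW}. Since
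$\int d\Phi_2=1/8\pi$, its probability of going into $f_3f_4HH$ is
\begin{equation}
(\cT^J)^2=\frac1{8\pi}\,\frac12\int d\Phi_4\sum_{M}
\left|\av{D^{J*}_{M\lambda}\,\cM}\right|^2 .
\label{def}
\end{equation}
The factor $1/2$ accounts for the identical Higgs bosons. We have used the fact
that the probability is independent of $M$ to average over $M$. By Parseval's
identity, $(\cT^J)^2=\sum_a|T^{J,a}|^2$, where $T^{J,a}$ are the partial waves of
Refs.~\cite{BLP,DDHM} and the sum runs over a complete orthonormal basis.
Unitarity requires
\begin{equation}
\cT^J\le1 .
\label{cond}
\end{equation}
This implies $|T^{J,a}|\le1$ in every basis. Conversely, a column of inelastic
amplitudes of norm at most one can be completed to a unitary matrix. For a given
initial state, Eq.~\eqref{cond} is therefore all that unitarity says about these
amplitudes alone.

Because $\sum_M|D^J_{M\lambda}|^2=1$, the triangle inequality gives a bound that
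is uniform in $J$:
\begin{equation}
(\cT^J)^2\le\frac1{16\pi}\int d\Phi_4\,\av{|\cM|}^2 .
\label{unif}
\end{equation}

\subsection{Phase space and angular average}

For $i=3,4$ let $z_i=2E_i/\sqrt s$ and $x_i=1-z_i$. With $\hat e_3=\hat p_3$ and
$\hat e_4=-\hat p_4$, define
\begin{equation}
u_i=\frac{1-\hat n\cdot\hat e_i}{2},\qquad
y=\frac{1-\hat e_3\cdot\hat e_4}{2},\qquad
a_i=\frac{m_V^2}{s z_i}\ge\mu .
\end{equation}
The outgoing fermions are back to back at $y=0$. The invariants are
\begin{equation}
t_{13}=-sz_3u_3,\quad t_{24}=-sz_4u_4,\quad s_{34}=sz_3z_4(1-y),\quad
\frac{s_{56}}{s}\equiv w=x_3x_4-z_3z_4y .
\end{equation}
Each outgoing fermion contributes $s\,z_idz_i/16\pi^2$ to the phase space, and
the Higgs pair contributes $1/8\pi$. For a rotationally invariant integrand $f$,
\begin{equation}
\int d\Phi_4\,f=\frac{s^2}{2048\pi^5}\int_\Gamma z_3z_4\,\overline f,\qquad
\int_\Gamma\equiv\int_0^1dz_3\int_0^1dz_4\int_0^1dy\;\Theta(w).
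\end{equation}
The bar is the average over the direction of $p_5$ in the $HH$ rest frame.
Setting $f=1$ gives the known volume $s^2/24576\pi^5$.

Write the numerator in Eq.~\eqref{amp} as $4s^2\sqrt{z_3z_4}\,N$. Then $N$ is a
polynomial in the unit spinors of the four fermions and in $p_{5,6}/\sqrt s$, and
is thus bounded. Equation~\eqref{def} becomes
\begin{equation}
(\cT^J)^2=\kappa^2G^2\int_\Gamma\sum_M
\overline{\left|\av{D^{J*}_{M\lambda}\,N\,\Pi}\right|^2},\qquad
\Pi=\frac1{(a_3+u_3)(a_4+u_4)} .
\label{master}
\end{equation}

We combine the denominators with a Feynman parameter and use
$\av{(A-\hat n\cdot\vec B)^{-2}}=(A^2-\vec B^2)^{-1}$. The result is
\begin{equation}
I\equiv\av{\Pi}=\int_0^1\frac{d\xi}{\sigma+\sigma^2+\xi(1-\xi)y},\qquad
\sigma=\xi a_3+(1-\xi)a_4 .
\label{I}
\end{equation}
Let $I_\infty$ be the same integral without the term $\sigma^2$. We shall need
three facts:
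\begin{equation}
0\le I_\infty-I\le1,\qquad
\int_0^1dy\,I=L_3L_4\le L^2,\qquad
\av{u_i\Pi}\le L,
\label{facts}
\end{equation}
where $L_i=\av{(a_i+u_i)^{-1}}=\ln(1+1/a_i)$. The first holds for the integrands.
The second holds because $dy$ is the uniform measure for $\hat e_4$, so the two
averages factorize. The third follows from $u_i/(a_i+u_i)\le1$.

The function $I_\infty$ obeys an exact scaling law,
\begin{equation}
I_\infty=\frac{s}{m_V^2}\,\hat I\Big(\frac{sy}{m_V^2}\Big),\qquad
\hat I(\hat y)=\int_0^1\frac{d\xi}{\xi/z_3+(1-\xi)/z_4+\xi(1-\xi)\hat y}.
\label{scal}
\end{equation}
Hence $I$ has a peak of height $s/m_V^2$ and width $m_V^2/s$ at $y=0$, where both
propagators can be large at once. The integral of this peak is logarithmic, but
the integral of its square is proportional to $s/m_V^2$. The coefficients are
\begin{equation}
c_k=\int_0^1dz_3dz_4\,(x_3x_4)^k\int_0^\infty d\hat y\,\hat I^{\,2},
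\label{ck}
\end{equation}
which we evaluate in Appendix~\ref{appA}:
\begin{equation}
c_2=\frac{512}{3675}\,\zeta(3)+\frac{8243}{396900}=0.18824,\qquad c_6=0.01665 .
\label{c2}
\end{equation}

\subsection{The high-energy limit}
\label{sec:he}

Fix $J$. A rotation by an angle $2\arcsin\sqrt{u_3}$ takes $\hat n$ to
$\hat e_3$. It changes the initial spinors, and hence $D^{J*}_{M\lambda}N$, by
$O(\sqrt{u_3})$, uniformly in the final state. The Cauchy--Schwarz inequality and
Eq.~\eqref{facts} give $\av{\sqrt{u_3}\,\Pi}^2\le IL$. Therefore
\begin{equation}
\av{D^{J*}_{M\lambda}N\Pi}
=\big(D^{J*}_{M\lambda}N\big)_{\hat n=\hat e_3}\,I+O\big(\sqrt{IL}\big).
\end{equation}
The square of the remainder integrates to $O(L^3)$, again by Eq.~\eqref{facts},
so that
\begin{equation}
\frac{\cT^J}{\kappa|G|}=\left[\int_\Gamma
\overline{|N|^2}_{\hat n=\hat e_3}\,I^2\right]^{1/2}+O(L^{3/2}).
\label{red}
\end{equation}

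Now put $y=m_V^2\hat y/s$ and let $s\to\infty$. The function $m_V^2I/s$ tends to
$\hat I$ from below, and $\hat I^{\,2}$ is integrable. By dominated convergence
we may set $y=0$ in $N$. There, for all helicities and up to phases,
\begin{equation}
J_1=2\sqrt{z_3}\,p_1,\qquad J_2=2\sqrt{z_4}\,p_2,\qquad p_5+p_6=x_3p_1+x_4p_2 .
\end{equation}
If $\theta^*$ is the angle between $p_5$ and $p_1$ in the $HH$ rest frame, this
gives $|N|=x_3x_4|\hat A|$ with
\begin{equation}
\hat A=\delta+\frac\eta4(1+\cos^2\theta^*)
=\Big(\delta+\frac\eta3\Big)+\frac\eta6P_2(\cos\theta^*).
\label{Ahat}
\end{equation}
Its mean square is
\begin{equation}
\cA^2\equiv\overline{\hat A^2}=\Big(\delta+\frac\eta3\Big)^2+\frac{\eta^2}{180}.
\end{equation}
We arrive at our main result:
\begin{equation}
\boxed{\;\cT^J=T_\infty\,\cA\,[1+o(1)],\qquad
T_\infty=\frac{\sqrt{c_2}}{32\sqrt2\,\pi^3}\,\cG\,\frac{s^{3/2}}{v^2m_W}\;}
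\label{main}
\end{equation}
where $\cG=|G|m_W/m_V$ for a single diagram and
$\sqrt{c_2}/(32\sqrt2\pi^3)=3.092\times10^{-4}$. Distinct final states add in
quadrature in $\cG$.

The same steps, with $|N|$ in place of $D^{J*}_{M\lambda}N$, apply to the right
side of Eq.~\eqref{unif} and give the same leading term. Thus
$\sup_J\cT^J=T_\infty\cA\,[1+o(1)]$, and the lowest allowed $J$ already attains
it.

The normalization can be checked independently. The cross section is
$\frac{4\pi}{s}\sum_J(2J+1)(\cT^J)^2$. Summing Eq.~\eqref{master} over $J$ and
using $\int dy\av{\Pi^2}\to1/(a_3a_4)$ gives
$g^4\cA^2s^3/(73728\,\pi^5v^8)$ for $WW$ fusion. The same value is obtained by
folding $\hat\sigma(W_LW_L\to HH)=\cA^2\hat s^3/8\pi v^8$ with the distribution
$g^2(1-x)/(8\pi^2x)$ of longitudinal $W$ bosons in a left-handed fermion
\cite{Dawson}.

\subsection{The channel $u_-d_-\to duHH$}

This channel has a $W$ diagram and a $Z$ diagram, which differ by the exchange of
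the outgoing quarks. They carry a relative Fermi sign and opposite colour flows.
For a colour antitriplet the two signs cancel, and the amplitude is the plain sum
used in Ref.~\cite{DDHM}. The relabelling $1\leftrightarrow2$, that is
$\hat n\to-\hat n$, maps one diagram on the other and reverses the sign of
$\langle12\rangle$. Since $g_L^ug_L^d<0$, the two $J=0$ projections add. They
have the same numerator, so $GI$ is replaced by
\begin{equation}
F=G_WI_W+G_ZI_Z,\qquad G_W=\cC_W,\qquad G_Z=\cC_Z|g_L^ug_L^d|=0.02261 .
\label{F}
\end{equation}
The triangle inequality gives the same function in Eq.~\eqref{unif}, for every
$J$ and colour state. Equation~\eqref{main} therefore holds for the antitriplet
$J=0$ wave, and for the supremum over $J$ and colour, with
\begin{equation}
\cG^2=G_W^2+\frac{m_W^2}{m_Z^2}G_Z^2+2\varrho\,\frac{m_W}{m_Z}G_WG_Z,\qquad
1-\frac18\ln^2\frac{m_Z^2}{m_W^2}\le\varrho\le1 .
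\label{Gud}
\end{equation}
The constant $\varrho$ is the overlap of the two peaks, bounded in
Appendix~\ref{appA}. Numerically $\varrho\ge0.992$, so
$0.06546\le\cG\le0.06558$.

\section{Unitarity constraints on $\delta$ and $\eta$ versus $\sqrt{s}$}
\label{sec:limits}

\subsection{Limits from the complete partial waves}

Table~\ref{tab:G} lists $\cG$ for the channels of interest. The other quark
channels considered in Ref.~\cite{DDHM} proceed by $ZZ$ fusion only and have
$\cG<0.03$.

\begin{table}[h]
\centering
\begin{tabular}{llccc}
\toprule
Initial state & Final states & $J$ & $\cG$ & $T_\infty$ at 10 TeV\\
\midrule
$u_-d_-$ (colour $\bar3$) & $duHH$ & 0 & 0.0655 & 4.16\\
$e_-\bar e_+$ & $\nu\bar\nu HH$, $e\bar eHH$ & 1 & 0.0468 & 2.97\\
$e_-\bar e_-$ & $e\bar eHH$ & 0 & 0.00823 & 0.523\\
\bottomrule
\end{tabular}
\caption{Coefficients in Eq.~\eqref{main}. Subscripts denote helicities. The
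lepton entries hold also for muons.}
\label{tab:G}
\end{table}

\begin{itemize}
\item[1.-] The strongest limit comes from $ud$ scattering. At high energy it is
\begin{equation}
\sqrt{\Big(\delta+\frac\eta3\Big)^2+\frac{\eta^2}{180}}\;\le\;
0.24\left(\frac{10\TeV}{\sqrt s}\right)^3 .
\label{limit}
\end{equation}
The allowed region is an ellipse, so the direction $\eta=-3\delta$ is bounded
too. For $\delta=0$ the limit is $|\eta|\le0.70\,(10\TeV/\sqrt s)^3$.

\item[2.-] For leptons the best channel has opposite helicities. The neutrino
final state counts in Eq.~\eqref{cond} whether or not it can be tagged, and there
is no suppression by $1/(2J+1)$. This gains a factor 5.7 over the channel
$e_-\bar e_-$ used in Ref.~\cite{DDHM}, and gives
$\cA\le0.34\,(10\TeV/\sqrt s)^3$.

\item[3.-] For $\eta=0$ the asymptotic formula is an upper bound at every energy.
Indeed $|J_1\cdot J_2|\le2s\sqrt{z_3z_4}$ gives $|N|\le|\delta|x_3x_4$, and
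$I\le I_\infty$. Equation~\eqref{unif} then yields, for every $J$,
\begin{equation}
\cT^J\le T_\infty|\delta| .
\label{upper}
\end{equation}

\item[4.-] In the two $J=0$ channels there is also a lower bound at finite
energy, for arbitrary $(\delta,\eta)$. Let $G_\Sigma$ be the sum of $|G|$ over
the diagrams. We show in Appendix~\ref{appB} that, if $L\ge2$ and $\epsilon<1$,
\begin{equation}
\cT^0\ge T_\infty\left[\Big|\delta+\frac\eta3\Big|\sqrt{1-\epsilon}
-\frac{|\eta|}{3}\frac{\epsilon}{\sqrt{1-\epsilon}}\right],\qquad
\epsilon=\frac{2G_\Sigma^2}{9c_2\cG^2}\,\mu\Big(L+\frac32\Big)^3 .
\label{lower}
\end{equation}
For $\eta=0$, Eqs.~\eqref{upper} and \eqref{lower} determine the $ud$ partial
wave to within 7\% at 10~TeV and 1\% at 50~TeV (Table~\ref{tab:cmp}). With no
asymptotic approximation, unitarity at 10~TeV requires $|\delta|\le0.26$ for
$\eta=0$, and $|\eta|\le0.89$ for $\delta=0$.
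\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
$\sqrt s$ (TeV) & 10 & 20 & 50\\
$\epsilon$ & 0.115 & 0.041 & 0.0099\\
\midrule
$\cT^0/|\delta|$, lower and upper bound & 3.91--4.17 & 32.5--33.4 & 517--521\\
$|T^0_{\max}/\delta|$ as printed in Ref.~\cite{DDHM} & 25.1 & 133 & 852\\
\quad the same divided by $8\pi$ & 1.00 & 5.29 & 33.9\\
$|\tilde T^{0,2}/\delta|$ from Eq.~\eqref{Texp} & 1.63 & 9.35 & 86.7\\
\midrule
$\cT^0/|\eta|$, lower bound & 1.13 & 10.3 & 170\\
$|T^0_{\max}/\eta|$ as printed in Ref.~\cite{DDHM} & 7.23 & 40.3 & 336\\
\quad the same divided by $8\pi$ & 0.288 & 1.60 & 13.4\\
\bottomrule
\end{tabular}
\caption{The $J=0$ wave of $u_-d_-\to duHH$, with one coefficient at a time.}
\label{tab:cmp}
\end{table}

\subsection{Comparison with polynomial projections}

A fixed normalized polynomial is bounded by a constant times $1/s$. Its overlap
with the amplitude is therefore at most a constant times
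$\kappa\int_\Gamma I\le\kappa L^2$. Thus every finite polynomial basis gives
$O(s\ln^2s)$, and captures a fraction $O(\mu L^4)$ of the probability
$(\cT^J)^2$. The peak at $y=0$ is too narrow for it to resolve.

The largest projection in Ref.~\cite{DDHM} is the one on
$\mathcal P^{0,2}=7680\pi^3s^{-3}\langle12\rangle\langle56\rangle[34][56]$. We
compute it in Appendix~\ref{appC} from the definition in Eq.~(3.4) of that paper.
For $\eta=0$ we find
\begin{align}
|\tilde T^{0,2}|&\le\frac5{12}\,\kappa|\delta|\,G_\Sigma L^2
&&\text{for all }s,\label{Tbound}\\
|\tilde T^{0,2}|&=\frac5{12}\,\kappa|\delta|\sum_VG_V
\left[\Big(\ln\frac{s}{m_V^2}-\frac83\Big)^2+\frac{169}{144}+o(1)\right]
&&\text{for }s\to\infty.\label{Texp}
\end{align}
For $ud$ scattering at 10~TeV, Eq.~\eqref{Tbound} gives
$|\tilde T^{0,2}/\delta|\le3.12$, whereas Table~5 of Ref.~\cite{DDHM} lists 39.2.
The value $|T^0_{\max}/\delta|=25.1$ quoted there likewise exceeds the norm of
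the whole $J=0$ amplitude, which is at most 4.17. The limit $|\delta|<0.04$
derived from it does not follow from these amplitudes.

The discrepancy is consistent with an overall factor. At $\sqrt s=3$, $14/3$ and
10~TeV, Eq.~\eqref{Texp} gives 0.0643, 0.219 and 1.63. The tabulated values are
1.576, 5.396 and 39.2. The ratios 24.5, 24.6 and 24.0 are close to $8\pi=25.1$,
as they would be if $\int d\Phi_2=1/8\pi$ had been left out of the projection. We
have not seen the code, so this explanation is an inference. The inequalities
above do not depend on it. At 20 and 50~TeV the ratio falls to 22 and 17. There
the integrand is sharply peaked, and tabulated entries related by symmetry differ
by up to 15\%.

After division by $8\pi$, the limits of Ref.~\cite{DDHM} on $\delta$ are weaker
than ours by factors of at least 3.9, 6.1 and 15 at 10, 20 and 50~TeV. For $\eta$
the factors are 3.9, 6.4 and 12. Against the more favourable analytic value
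\eqref{Texp}, the gains for $\delta$ are 2.4, 3.5 and 6.0, and they grow like
$\sqrt s/\ln^2s$. Above about 100~TeV our limit on $\delta$ is stronger even than
the uncorrected fit of Ref.~\cite{DDHM}.

\subsection{Additional final states in the SMEFT}

The operators $\mathcal O_{S,i}$ also produce longitudinal vector bosons, and
these final states add to Eq.~\eqref{cond}. Section~\ref{sec:he} used only the
boundedness and smoothness of $N$ and its value at $y=0$. At leading power it
therefore applies to any pair of Higgs or longitudinal bosons. By the equivalence
theorem \cite{CG}, $\hat A$ is replaced by the Goldstone amplitude in units of
$2s_{56}^2/v^4$. With $\tau=(1-\cos\theta^*)/2$ and $\bar\tau=1-\tau$, the
operators give
\begin{align}
\hat A(\phi^+\phi^+\to\phi^+\phi^+)&=2\hat f_0+(\hat f_1+\hat f_2)(\tau^2+\bar\tau^2),\nonumber\\
\hat A(\phi^+\phi^-\to\phi^+\phi^-)&=2\hat f_0\bar\tau^2+(\hat f_1+\hat f_2)(1+\tau^2),\\
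\hat A(\phi^+\phi^-\to\phi^0\phi^{0*})&=\hat f_0\bar\tau^2+\hat f_1+\hat f_2\tau^2 .\nonumber
\end{align}
The last line comprises $HH$, $Z_LH$ and $Z_LZ_L$. Now $\cA^2$ is the sum of
$\int_0^1d\tau\,\hat A^2$ over final states, with an extra factor 2 for
distinguishable particles.

We take one operator at a time and use only $WW$ fusion, so that $\cG=\cC_W$. The
process $e_-\bar e_+\to\nu\bar\nu+\text{two bosons}$ gives
$\cA^2=\frac{86}{15}\hat f_1^2$ and $\cA^2=\frac{62}{15}\hat f_2^2$. The process
$u_-u_-\to ddW^+W^+$ with equal colours gives $\cA^2=4\hat f_0^2$; its two
diagrams compensate the symmetry factors of the identical quarks. The asymptotic
limits are
\begin{equation}
\frac{|f_{S,0}|,\ |f_{S,1}|,\ |f_{S,2}|}{\Lambda^4}\le
(1.9,\ 1.6,\ 1.9)\times10^5\TeV^{-4}\left(\frac{1\TeV}{\sqrt s}\right)^3 .
\end{equation}
Three-boson production gives the same power of $s$, with coefficients
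$(2.3,\,4.5,\,4.5)\times10^5$ in Eq.~(3.5) of Ref.~\cite{EGG}. Those limits use a
single basis vector and could themselves be tightened by summing over states.

\section{Implications for high energy colliders}
\label{sec:coll}

Read as a cut on the total invariant mass, Eq.~\eqref{limit} says
$m_{HHjj}\le6.2\TeV/\cA^{1/3}$. This cut is necessary but very mild. By
Eq.~\eqref{upper}, for $\eta=0$ and $|\delta|<0.087$ no $ud$ partial wave reaches
one at any energy available to a 14~TeV collider.

The cut is not sufficient for the tree-level $S$ matrix to be unitary. Whatever
the values of $t_{13}$ and $t_{24}$, the outgoing Higgs bosons are on shell. They
can rescatter into $W_LW_L$ or $Z_LZ_L$ while the fermions are spectators. This
is the mechanism behind Watson's theorem \cite{Watson}. That unitarization must
act on the subprocess has also been argued in Ref.~\cite{PSZ}.

For $m_{HH}\gg m_V$ the rescattering amplitude is the known on-shell one,
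$2m_{HH}^4\hat A/v^4$ \cite{Delgado}. The symmetry factors are $1/2$ for $WW$ and
$1/4$ for $ZZ$. A Higgs pair of spin 0 or 2 thus converts with probability
\begin{equation}
P_{(0)}=\frac{3m_{HH}^8}{64\pi^2v^8}\Big(\delta+\frac\eta3\Big)^2,\qquad
P_{(2)}=\frac{3m_{HH}^8}{64\pi^2v^8}\Big(\frac\eta{30}\Big)^2 .
\label{resc}
\end{equation}
These probabilities must not exceed one, and they do not involve the virtualities
of the fusing bosons. For $\delta=0.01$ and $\eta=0$ they require
$m_{HH}\le1.5\TeV$, while the cut on $m_{HHjj}$ lies at 29~TeV.

The results of Section~\ref{sec:pw} turn this into a limit in the
$(\sqrt s,\text{coefficient})$ plane. Consider the normalized state that the
anomalous VBF amplitude produces in the lowest partial wave. At high energy it
has $m_{HH}^2=sx_3x_4$, distributed according to the integrand of $c_2$. The mean
of $m_{HH}^8$ is therefore $s^4c_6/c_2$. For $ud$ scattering this ratio changes
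by less than 0.4\%, because the bound on $\varrho$ holds at each $(z_3,z_4)$. By
Eq.~\eqref{Ahat}, spins 0 and 2 have relative weights $(\delta+\eta/3)^2$ and
$\eta^2/180$. The total rescattering probability of this state is at most one
only if
\begin{equation}
\frac{3}{64\pi^2}\,\frac{c_6}{c_2}\,\frac{s^4}{v^8}\,
\frac{(\delta+\eta/3)^4+\eta^4/162000}{\cA^2}\le1 .
\label{resclimit}
\end{equation}
For one coefficient at a time this reads $|\delta|\le49\,v^4/s^2$ and
$|\eta|\le150\,v^4/s^2$. At 10~TeV the limits are $1.8\times10^{-5}$ and
$5.5\times10^{-5}$, more than three orders of magnitude below those printed in
Ref.~\cite{DDHM}.

Equation~\eqref{resclimit} does not contradict the optimality of
Eq.~\eqref{limit}, since it involves other elements of the $S$ matrix. Nor does
it improve on the on-shell limit \eqref{resc}, of which it is an average. It
shows that the state produced by the off-shell process violates unitarity long
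before the cut on $m_{HHjj}$ is reached. Clipping in $m_{HH}$ should therefore be
retained, as Ref.~\cite{EGG} concluded for the analogous cut in three-boson
production.

\section{Conclusions}
\label{sec:concl}

We have computed the complete partial waves of $f_1f_2\to f_3f_4HH$ generated by
the four-derivative $VVHH$ couplings. They are dominated by outgoing fermions
that are back to back to within an angle of order $m_W/\sqrt s$, a region that
finite polynomial bases miss. As a result they grow like $s^{3/2}/m_W$, with the
coefficient given in Eq.~\eqref{main}.

The limit \eqref{limit} improves the previous limit from this process by a power
of the energy and constrains both couplings jointly. It is asymptotically the
best that these amplitudes can give. At finite energy it is controlled by
Eqs.~\eqref{upper} and \eqref{lower}, which also show that the previously
published numbers need to be rescaled. For collider analyses the more restrictive
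condition is the rescattering of the Higgs pair, which is governed by $m_{HH}$
for any virtuality of the vector bosons.

\section*{Appendices}
\appendix

\section{The constants $c_k$ and $\varrho$}
\label{appA}

The denominator of $I_\infty$ equals
$a_3\xi^2+a_4(1-\xi)^2+(a_3+a_4+y)\xi(1-\xi)$. Integrating over $\xi/(1-\xi)$
gives
\begin{equation}
I_\infty=\frac{\vartheta}{\sqrt{a_3a_4}\,\sinh\vartheta},\qquad
2\sqrt{a_3a_4}\,\cosh\vartheta=y+a_3+a_4 .
\label{theta}
\end{equation}
By symmetry we may take $z_3=z$ and $z_4=zq^2$ with $q\le1$. Then $y=0$
corresponds to $e^{-\vartheta}=q$, and with $t=e^{-\vartheta}$,
\begin{equation}
\int_0^\infty d\hat y\,\hat I^{\,2}
=2zq\int_{-\ln q}^\infty\frac{\vartheta^2d\vartheta}{\sinh\vartheta}
=4zq\int_0^q\frac{\ln^2t}{1-t^2}\,dt .
\end{equation}
Inserting this in Eq.~\eqref{ck} and exchanging the order of integration,
\begin{equation}
c_k=16\int_0^1dt\,\frac{\ln^2t}{1-t^2}\int_t^1dq\,q^2
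\int_0^1dz\,z^2(1-z)^k(1-zq^2)^k .
\end{equation}
We expand the last factor, and use the geometric series to obtain
\begin{equation}
\int_0^1dt\,\frac{(1-t^{2j+3})\ln^2t}{1-t^2}
=\frac32\zeta(3)+\frac14\sum_{n=1}^{j+1}\frac1{n^3}.
\end{equation}
Hence, with $B$ the Euler beta function,
\begin{equation}
c_k=\sum_{j=0}^k(-1)^j\binom kj\frac{B(j+3,k+1)}{2j+3}
\left[24\,\zeta(3)+4\sum_{n=1}^{j+1}\frac1{n^3}\right].
\end{equation}
For $k=2$ the prefactors are $1/90$, $-1/150$ and $1/735$. This and the case
$k=6$ give Eq.~\eqref{c2}.

For the overlap, let $h(r)=x_3x_4\,e^{r/2}\hat I(e^r)$, regarded as an element of
$L^2(dz_3dz_4dr)$. Then $\|h\|^2=c_2$. Let $h_\Delta$ be its translate in $r$ by
$\Delta=\ln(m_Z^2/m_W^2)$. By Eq.~\eqref{scal},
\begin{equation}
\int dz_3dz_4\,(x_3x_4)^2\int_0^\infty dy\,I_{\infty,W}I_{\infty,Z}
=\frac{s\,c_2}{m_Wm_Z}\,\varrho,\qquad
\varrho=\frac{(h,h_\Delta)}{c_2}\le1 .
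\end{equation}
Equation~\eqref{scal} also shows that
$-1\le\partial\ln\hat I/\partial\ln\hat y\le0$, so $|\partial_rh|\le h/2$. Thus
$2c_2(1-\varrho)=\|h-h_\Delta\|^2\le\Delta^2c_2/4$, which is the bound in
Eq.~\eqref{Gud}.

\section{Lower bound at finite energy}
\label{appB}

We take all fermion helicities negative. The function $F$ is that of
Eq.~\eqref{F}, or $|G|I$ for a single diagram. Define
\begin{equation}
(f,g)=\int_\Gamma(1-y)fg,\qquad \Xi=(wF,wF).
\end{equation}
Since $J_1\cdot J_2=2\langle12\rangle[43]$ is independent of $\hat n$ and has
modulus $2s\sqrt{z_3z_4(1-y)}$, for $\eta=0$ we have exactly
$(\cT^0)^2=\kappa^2\delta^2\,\Xi$.

\paragraph{Estimate of $\Xi$.}
Let $r=z_3z_4/x_3x_4$ and $\Omega=(1-y)_+(1-ry)_+^2$, where
$(\cdot)_+=\max(\cdot,0)$. Let $F_\infty$ be $F$ with $I$ replaced by $I_\infty$.
Then
\begin{equation}
\frac{c_2\cG^2}{\mu}-\Xi=\int dz_3dz_4\,(x_3x_4)^2\int_0^\infty dy
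\left[(1-\Omega)F_\infty^2+\Omega\,(F_\infty^2-F^2)\right].
\label{deficit}
\end{equation}

In the first term we use $1-\Omega\le(1+2r)\min(1,y)$ and
$F_\infty\le G_\Sigma I_*$, where $I_*$ is $I_\infty$ at $a_3=a_4=\mu$. The $z$
integral is $\int(x_3x_4)^2(1+2r)=1/6$. By Eq.~\eqref{theta},
\begin{equation}
y=4\mu\sinh^2\frac\vartheta2,\qquad
yI_*^2\,dy=4\vartheta^2\tanh\frac\vartheta2\,d\vartheta\le4\vartheta^2d\vartheta .
\end{equation}
The point $y=1$ lies at some $\vartheta_1\le L$, and beyond it
$y\ge e^{\vartheta-\vartheta_1}$. Therefore
\begin{equation}
\int_0^\infty dy\,\min(1,y)\,I_*^2\le4\Big(\frac{L^3}{3}+L^2+2L+2\Big).
\end{equation}

In the second term Eq.~\eqref{facts} gives
$F_\infty^2-F^2\le G_\Sigma(2F+G_\Sigma)$, so this term is at most
$\frac19G_\Sigma^2(2L^2+\frac12)$. Altogether Eq.~\eqref{deficit} is bounded by
\begin{equation}
\frac29G_\Sigma^2\Big(L^3+4L^2+6L+\frac{25}4\Big)
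\le\frac29G_\Sigma^2\Big(L+\frac32\Big)^3\qquad(L\ge2).
\end{equation}
That is,
\begin{equation}
\Xi\ge(1-\epsilon)\,c_2\cG^2/\mu .
\label{Xi}
\end{equation}

\paragraph{Dependence on $\eta$.}
Projecting the Higgs pair on spin 0 can only lower $\cT^0$. With $Q=p_5+p_6$,
this projection replaces the bracket in Eq.~\eqref{amp} by
$(2\delta+\frac\eta3)Q^2g_{\mu\nu}+\frac23\eta\,Q_\mu Q_\nu$. Define $\rho$ by
\begin{equation}
\frac{2\,(J_1\cdot Q)(J_2\cdot Q)}{J_1\cdot J_2}=s\,(w+\rho).
\label{rhodef}
\end{equation}
Up to a phase independent of $\hat n$, we then have
$\overline N=\sqrt{1-y}\,[(\delta+\frac\eta3)w+\frac\eta6\rho]$.

We use $J_1\cdot Q=\langle1|(p_2-p_4)|3]$ and
$J_2\cdot Q=\langle2|(p_1-p_3)|4]$. With $d_{ij}=2p_i\cdot p_j$, the left side of
Eq.~\eqref{rhodef} is
\begin{equation}
-d_{14}-d_{23}+\frac{Z}{d_{34}}+\frac{Z^*}{d_{12}},\qquad
Z=\langle12\rangle[23]\langle34\rangle[41].
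\end{equation}
The imaginary part of $Z$ is proportional to
$\hat n\cdot(\hat e_3\times\hat e_4)$ and averages to zero. The real part is
\begin{equation}
\tfrac12(d_{12}d_{34}-d_{13}d_{24}+d_{14}d_{23})
=\tfrac12s^2z_3z_4(2-y-u_3-u_4).
\end{equation}
Since $d_{23}=sz_3(1-u_3)$ and $d_{14}=sz_4(1-u_4)$, it follows that
\begin{equation}
\mathrm{Re}\,\rho=z_3u_3+z_4u_4
+\frac12\Big(z_3z_4+\frac1{1-y}\Big)(y-u_3-u_4).
\end{equation}

Put $k=\sqrt{1-y}$ and $\chi=\hat n\cdot(\hat e_3+\hat e_4)/2k$, so that
$|\chi|\le1$. Then $u_3+u_4=1-k\chi$ and $y-u_3-u_4=k(\chi-k)$. The inequality
$|\chi-k|\le1-k\chi$ gives
\begin{equation}
k\,|\mathrm{Re}\,\rho|\le z_3u_3+z_4u_4+\tfrac12(1+z_3z_4)(u_3+u_4).
\end{equation}
By Eq.~\eqref{facts}, the function $R=\sum_V|G_V|\av{\rho\,\Pi_V}$ obeys
$k|R|\le G_\Sigma L(1+z_3)(1+z_4)$. With $w\le x_3x_4$ and
$\int_0^1dy\,F\le G_\Sigma L^2$, we obtain
\begin{equation}
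|(wF,R)|\le\frac49G_\Sigma^2L^3\le2\epsilon\,c_2\cG^2/\mu .
\end{equation}
Finally, we project $(\delta+\frac\eta3)wF+\frac\eta6R$ on the unit vector
$wF/\sqrt\Xi$:
\begin{equation}
\cT^0\ge\kappa\left[\Big|\delta+\frac\eta3\Big|\sqrt\Xi
-\frac{|\eta|}{6}\,\frac{|(wF,R)|}{\sqrt\Xi}\right].
\end{equation}
The right side increases with $\Xi$. Inserting Eq.~\eqref{Xi} and
$T_\infty=\kappa\,\cG\sqrt{c_2/\mu}$ gives Eq.~\eqref{lower}.

\section{Projection on $\mathcal P^{0,2}$}
\label{appC}

In our variables $|\mathcal P^{0,2}|=7680\pi^3s^{-1}w\sqrt{z_3z_4(1-y)}$. Since
$\int_\Gamma z_3^2z_4^2w^2(1-y)=1/3600$, this polynomial has unit norm when
$\int d\Phi_2=1/8\pi$ is included, in agreement with Ref.~\cite{DDHM}. For
$\eta=0$ its phase is that of the amplitude, up to a sign. Including the symmetry
factor $1/\sqrt2$,
\begin{equation}
|\tilde T^{0,2}|=60\,\kappa|\delta|\int_\Gamma z_3z_4w^2(1-y)F
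=\frac5{12}\,\kappa|\delta|\;\mathbb E\Big[\int_0^1dy\,\Omega F\Big].
\end{equation}
Here $\Omega$ and $r$ are as in Appendix~\ref{appB}, and $\mathbb E$ is the
average with the normalized weight $144\,z_3z_4x_3^2x_4^2\,dz_3dz_4$.
Equation~\eqref{Tbound} follows from $\Omega\le1$ and Eq.~\eqref{facts}.

For large $s$ we write $\int dy\,\Omega I=L_3L_4+\int dy\,(\Omega-1)I$. Because
$\Omega-1$ vanishes linearly at $y=0$, in the last integral $I$ may be replaced
by its limit $y^{-1}\ln(y^2/a_3a_4)$. With $\ell=\ln(s/m_V^2)$ and
$\mathbb E[\ln z_i]=-13/12$,
\begin{equation}
\mathbb E\Big[\int dy\,\Omega I\Big]=\Big(\ell-\frac{13}{12}\Big)^2
+2\ell\,\mathbb E[\gamma_1]+\mathbb E[\gamma_1\ln(z_3z_4)+\gamma_2]+o(1),
\end{equation}
where $\gamma_1=\int_0^1(\Omega-1)\,dy/y$ and
$\gamma_2=2\int_0^1(\Omega-1)\ln y\,dy/y$. Explicitly,
\begin{align}
r\le1:&\quad\gamma_1=-1-r+\frac{r^2}6,
&\gamma_2&=2+3r-\frac{5r^2}{18},\nonumber\\
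r\ge1:&\quad\gamma_1=-\frac32-\frac1{3r}-\ln r,
&\gamma_2&=\frac72+\frac{11}{9r}+\Big(3+\frac2{3r}\Big)\ln r+\ln^2r .
\end{align}
The two regions are the triangles $z_3+z_4\le1$ and $z_3+z_4\ge1$. On each, the
averages reduce to beta functions and their derivatives. They give
$\mathbb E[\gamma_1]=-19/12$ and
$\mathbb E[\gamma_1\ln(z_3z_4)+\gamma_2]=64/9$. Completing the square in $\ell$
yields Eq.~\eqref{Texp}.

\begin{thebibliography}{99}
\bibitem{Delgado} R.~L.~Delgado, A.~Dobado and F.~J.~Llanes-Estrada,
JHEP 02 (2014) 121, arXiv:1311.5993.
\bibitem{Almeida} E.~da Silva Almeida, O.~J.~P.~\'Eboli and
M.~C.~Gonzalez-Garcia, Phys. Rev. D 101 (2020) 113003, arXiv:2004.05174.
\bibitem{Domenech} D.~Domenech, M.~J.~Herrero, R.~A.~Morales and M.~Ramos,
Phys. Rev. D 106 (2022) 115027, arXiv:2208.05452.
\bibitem{CPodd} O.~J.~P.~\'Eboli, \'A.~Lozano-Onrubia and S.~Rosende Herrero,
\emph{Unitarity and positivity constraints on C- or P-odd anomalous quartic
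couplings}, arXiv:2611.00133.
\bibitem{EGG} O.~J.~P.~\'Eboli and M.~C.~Gonzalez-Garcia,
\emph{Unitarity limits on triple gauge boson production}, arXiv:2601.07920.
\bibitem{DDHM} A.~Dobado, D.~Domenech, M.~Herrero and R.~A.~Morales,
\emph{Unitarity limits on HH production from VBF mediated channels},
arXiv:2610.07194.
\bibitem{MNW} F.~Maltoni, J.~M.~Niczyporuk and S.~Willenbrock,
\emph{Scale of fermion mass generation}, hep-ph/0106281.
\bibitem{DicusHe} D.~A.~Dicus and H.-J.~He, \emph{Scales of fermion mass
generation and electroweak symmetry breaking}, hep-ph/0409131.
\bibitem{Kilian} W.~Kilian, S.~Sun, Q.-S.~Yan, X.~Zhao and Z.~Zhao,
\emph{Multi-Higgs production and unitarity in vector-boson fusion at future
hadron colliders}, arXiv:1808.05534.
\bibitem{DLX} C.~Degrande, H.-L.~Li and L.-X.~Xu, \emph{Partial-wave unitarity
bounds on higher-dimensional operators from 2-to-$N$ scattering},
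arXiv:2511.15524.
\bibitem{BLP} L.~C.~Bresciani, G.~Levati and P.~Paradisi,
\emph{Amplitudes and partial wave unitarity bounds}, arXiv:2504.12855.
\bibitem{BPS} L.~C.~Bresciani, P.~Paradisi and A.~Sainaghi, arXiv:2603.03423 and
arXiv:2611.17406.
\bibitem{JW} M.~Jacob and G.~C.~Wick, Annals Phys. 7 (1959) 404.
\bibitem{Dawson} S.~Dawson, Nucl. Phys. B 249 (1985) 42.
\bibitem{CG} M.~S.~Chanowitz and M.~K.~Gaillard, Nucl. Phys. B 261 (1985) 379.
\bibitem{Watson} K.~M.~Watson, Phys. Rev. 88 (1952) 1163.
\bibitem{PSZ} G.~Perez, M.~Sekulla and D.~Zeppenfeld, arXiv:1807.02707.
\end{thebibliography}

\end{document}
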